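# A transfer principle from Erdős–Rényi graphs to random key graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random key graphs model the key predistribution scheme of Eschenauer and Gligor for wireless sensor networks. Their behavior is usually predicted from the Erdős–Rényi graph with the same edge probability $p$, and the prediction is then verified one property at a time. We prove a general transfer principle. Let each of $n$ nodes hold $K$ keys from a pool of size $P$, with $K/(\Delta+\log^+(n/P))\to\infty$. Then, for every family of graphs of maximum degree at most $\Delta$, the random key graph is at least as likely to contain a member of the family as the Erdős–Rényi graph with edge probability $(1-o(1))p$, up to an error $O(n^{-2})$. The family need not be symmetric, so arbitrary communication constraints are allowed. The principle holds even in regimes where the random key graph contains no Erdős–Rényi graph of comparable density. We also prove a converse, and show that no part of the hypothesis can be dropped.

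## I. Introduction

### A. Background

In the scheme of Eschenauer and Gligor [6], each of $n$ sensors receives a ring of $K$ keys, chosen at random from a pool of $P$ keys. Two sensors can communicate securely if they are within range and their rings intersect. When all sensors are within range of one another, the secure links form the *random key graph* $\mathbb K(n;\theta)$, where $\theta=(K,P)$. In general they form the graph $V\cap\mathbb K(n;\theta)$, where the *visibility graph* $V$ records which pairs are within range.

Eschenauer and Gligor chose their parameters by treating the secure links as independent. They are not, since the holders of any one key form a clique. Yağan and Makowski [21] proved that the resulting prediction for connectivity is nevertheless correct when $K\ge2$ and $P=\Omega(n)$. They called this heuristic a "transfer" from the Erdős–Rényi graph $\mathbb G(n;p)$, and pointed out that it can give the wrong answer for other properties, such as the existence of triangles. This leaves a general question: *which guarantees proved for independent links remain valid under random key predistribution?*

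### B. Related work

One line of work treats individual properties. Connectivity under full visibility was also studied by Blackburn and Gerke [3], and was settled for all pool sizes by Rybarczyk [15]. Yağan [20] treated on/off channels. Zhao, Yağan and Gligor [22] treated the disk model, noting that the dependence between links prevents an appeal to Penrose's theorem for independent links [14]. Penrose himself asks in [14] for extensions to random key graphs.

A second line of work compares entire distributions, mostly in the variant with binomial ring sizes. Fill, Scheinerman and Singer-Cohen [8], Rybarczyk [16], and Brennan, Bresler and Nagaraj [4] proved equivalence theorems with $\mathbb G(n;p)$. These require pools of size at least about $n^3$.

The closest earlier result is the coupling of Rybarczyk [17], refined in [18] and applied to rings of fixed size in [23]. It places an Erdős–Rényi graph inside the key graph, and so transfers every increasing property. It preserves the edge probability when $nK/P\to0$, that is, when a typical key is held by no node at all. When $nK/P\to\infty$, it gives an edge probability of about $K/n$ instead of $K^2/P$. A loss of this order is unavoidable for any such embedding; see Section III.

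### C. Contributions

We show that the loss disappears for every property that is witnessed by subgraphs of moderate degree. Suppose that

$$\frac{K}{\Delta+\log^+(n/P)}\to\infty. \tag{1}$$

Then every Erdős–Rényi one-law whose witnesses have maximum degree at most $\Delta$ holds in the random key graph, at the cost of a factor $1+o(1)$ in the edge probability (Theorem IV.1). The statement is uniform over properties and visibility graphs.

For bounded $\Delta$, condition (1) holds for every pool size once $K/\log n\to\infty$. If $P=\Omega(n)$, it asks only that $K\to\infty$. This is automatic in the setting of the one-law in [21].

The witnesses that we find never use a key twice at the same node. For such witnesses we prove a matching upper bound (Theorem IV.2). We also deduce that $V\cap\mathbb K(n;\theta)$ contains a graph with independent links of almost the same density, provided $K$ is large compared with $\log n$ and with the expected number of secure neighbors (Corollary IV.4). For this conclusion, [17] needs $K$ to be large compared with the number of key-sharing nodes in the whole network.

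The method of replacing random variables one at a time is due to McDiarmid [11]. Our Lemma VI.2 follows its use by Ferber and Krivelevich [7]. Lemma VII.1 is a uniform version of the bound on the number of distinct keys in [21]. The special treatment of nodes that exhaust a budget, in Section IX, is in the spirit of Beck [2]. The new ingredients are the two replacement inequalities of Section VIII and the way they are combined.

### D. The structure of the paper

Section II introduces the model, and Section III explains what form a transfer principle can take. The results are stated in Section IV. Section V gives a roadmap for the proof of the main theorem, which occupies Sections VI to X. The converse is proved in Section XI, and the counterexamples are given in Section XII.

### E. Notation and conventions

We write $[n]=\{1,\dots,n\}$ and $\log^+x=\max(\log x,0)$. Limits are taken as $n\to\infty$, and "whp" means with probability tending to one.

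We often use the following form of Chernoff's bound. If $X$ is a sum of at most $N$ indicators, each having conditional probability at most $\pi$ given the preceding ones, then

$$\mathbb P[X\ge x]\le (eN\pi/x)^x,\qquad x>0. \tag{2}$$

## II. Random key graphs

Fix integers $n\ge2$ and $1\le K\le P$. The rings $K_1(\theta),\dots,K_n(\theta)$ are independent, uniformly distributed $K$-subsets of $[P]$. Distinct nodes are adjacent in $\mathbb K(n;\theta)$ if their rings intersect. The edge probability is

$$p(\theta)=1-\binom{P-K}{K}\Big/\binom PK .$$

Writing the ratio as a product gives

$$\Big(1-\frac K{P-K}\Big)^K\le 1-p(\theta)\le\Big(1-\frac KP\Big)^K, \tag{3}$$

where the lower bound requires $2K\le P$.

A *family* $\mathcal F$ is any set of graphs on $[n]$. It is *$\Delta$-bounded* if its members have maximum degree at most $\Delta$. We do not assume that it is closed under relabelling of the nodes. Visibility constraints are therefore expressed by keeping only those members that are subgraphs of $V$.

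A subgraph $F$ of $\mathbb K(n;\theta)$ is *properly keyed* if each edge $ij$ of $F$ can be assigned a key from $K_i(\theta)\cap K_j(\theta)$ so that edges with a common endpoint receive different keys. We set

$$
\begin{aligned}
\Pi_{\mathbb G}(\mathcal F;p)&=\mathbb P[\mathbb G(n;p)\text{ contains some }F\in\mathcal F],\\
\Pi_{\mathbb K}(\mathcal F;\theta)&=\mathbb P[\mathbb K(n;\theta)\text{ contains some }F\in\mathcal F],\\
\Pi^\star_{\mathbb K}(\mathcal F;\theta)&=\mathbb P[\mathbb K(n;\theta)\text{ contains some properly keyed }F\in\mathcal F].
\end{aligned}
$$

## III. A basis for the transfer

(i) The two models cannot agree on all properties. Three given nodes share a key with probability about $K^3/P^2$, which can far exceed $p(\theta)^3$. A general comparison must therefore be one-sided.

(ii) Even a one-sided comparison cannot cover all increasing properties. The random key graph is a union of cliques whose sizes sum to $nK$. A subgraph that is sparse on every small set takes only linearly many edges from each clique, and hence has $O(nK)$ edges. Thus the random key graph may fail to contain $\mathbb G(n;5K/n)$ although its own density is far larger. Section XII gives the details.

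(iii) This obstruction disappears when the witness has degree much smaller than $K$. Each node can then reserve a separate key for each of its edges in the witness, so that a clique is used only through a matching. The main theorem shows that this restricted use of the keys already performs as well as independent links.

## IV. The main results

**Theorem IV.1.** *There is an absolute constant $C$ with the following property. Let $\Delta\ge1$ and $0<\varepsilon<1$, and suppose that*

$$K\ge C\varepsilon^{-3}\big(\Delta+\log^+(n/P)\big). \tag{4}$$

*Then every $\Delta$-bounded family $\mathcal F$ satisfies*

$$\Pi_{\mathbb K}(\mathcal F;\theta)\ \ge\ \Pi^\star_{\mathbb K}(\mathcal F;\theta)\ \ge\ \Pi_{\mathbb G}\big(\mathcal F;(1-\varepsilon)p(\theta)\big)-6n^{-2}. \tag{5}$$

**Theorem IV.2.** *For every family $\mathcal F$ and every $0<\varepsilon<1$,*

$$\Pi^\star_{\mathbb K}(\mathcal F;\theta)\le\Pi_{\mathbb G}\big(\mathcal F;\min\{1,(1+\varepsilon)p(\theta)\}\big)+ne^{-\varepsilon^2K/4}.$$

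So if $K/(\Delta+\log n)\to\infty$, properly keyed subgraphs of degree at most $\Delta$ have exactly the Erdős–Rényi thresholds, including the leading constants. The only possible source of a discrepancy is the reuse of a key at a node, and such reuse can only help.

Choosing $\varepsilon$ to give equality in (4) yields the asymptotic form of the principle.

**Corollary IV.3.** *Let $K_n,P_n,\Delta_n$ satisfy (1). There is a sequence $\varepsilon_n\to0$ such that, for every sequence of $\Delta_n$-bounded families,*

$$\Pi_{\mathbb G}\big(\mathcal F_n;(1-\varepsilon_n)p(\theta_n)\big)\to1\quad\Longrightarrow\quad\Pi_{\mathbb K}(\mathcal F_n;\theta_n)\to1 .$$

Here are some applications under (1), with $\Delta$ bounded.

- Park and Pham [13] bound the threshold of any family by a constant times its expectation threshold times the logarithm of the largest number of edges in a member. By (5), this Kahn–Kalai bound holds for bounded-degree families in random key graphs.
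- For a large constant $c$, the graph $\mathbb G(n;c/\sqrt n)$ contains the square of a Hamilton cycle whp [9]. Hence so does $\mathbb K(n;\theta)$ when $p(\theta)\ge2c/\sqrt n$. For $P=n$ this means $K$ of order $n^{1/4}$, where the coupling of [17] supplies density only of order $n^{-3/4}$.
- If $V$ has minimum degree at least $n/2$, then $V\cap\mathbb G(n;c\log n/n)$ is Hamiltonian whp for a large constant $c$ [10]. The same holds for $V\cap\mathbb K(n;\theta)$ when $p(\theta)\ge2c\log n/n$.
- Let $V$ be $D$-regular, with all nontrivial eigenvalues at most a sufficiently small constant times $D$ in absolute value. Its random edge process becomes Hamiltonian whp as soon as the minimum degree reaches two [5]. Hence $V\cap\mathbb K(n;\theta)$ is Hamiltonian whp when $p(\theta)\ge(1+\delta)\log n/D$ with $\delta>0$ fixed.

If the expected secure degrees are small compared with $K$, the restriction on witnesses can be removed altogether.

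**Corollary IV.4.** *Let $V$ be any graph on $[n]$ of maximum degree at most $D$, and let $0<\varepsilon<1$. If $K\ge8C\varepsilon^{-3}(Dp(\theta)+\log n)$, there is a coupling under which*

$$V\cap\mathbb G\big(n;(1-\varepsilon)p(\theta)\big)\subseteq V\cap\mathbb K(n;\theta)$$

*with probability at least $1-7n^{-2}$.*

**Proof.** Call the two graphs $G$ and $H$. Put $\Delta=\lceil8Dp(\theta)+3\log n\rceil$, so that (4) holds. By (2), the maximum degree of $G$ exceeds $\Delta$ with probability at most $ne^{-\Delta}\le n^{-2}$.

Given an increasing set $\mathcal A$ of subgraphs of $V$, apply (5) to its members of maximum degree at most $\Delta$. This gives $\mathbb P[G\in\mathcal A]\le\mathbb P[H\in\mathcal A]+7n^{-2}$. By Strassen's theorem [19], the validity of this inequality for all increasing $\mathcal A$ is equivalent to the existence of the coupling. ∎

By conditioning, the corollary also applies to a random $V$ that is independent of the keys, as in the disk model.

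Each part of the hypothesis (1) has a role.

**Proposition IV.5.** *In each of the following cases there are $\Delta$-bounded families $\mathcal F_n$ and a constant $c<1$ such that $\Pi_{\mathbb G}(\mathcal F_n;c\,p(\theta_n))\to1$ but $\Pi_{\mathbb K}(\mathcal F_n;\theta_n)\to0$:*

1. *$K\ge2$ is fixed, $P=\lceil(K^2-K/2)n\rceil$ and $\Delta=2$;*
2. *$P=n$, $\log^2n\le K\le n^{1/10}$ and $\Delta=10K$;*
3. *$K\to\infty$, $K\log K=o(\log n)$, $P=K^2$ and $\Delta=1$.*

Thus $K\to\infty$ is needed even for pools of linear size, and the linear dependence on $\Delta$ is optimal. For $P=K^2$, the logarithmic term is optimal up to a factor $\log\log n$. We do not know whether it is needed when $P=n^\alpha$ with $0<\alpha<1$.

The principle reaches second-order terms, such as those in [15] and [21], only when $K$ is large enough to allow $\varepsilon=o(1/\log n)$.

## V. A roadmap for the proof of Theorem IV.1

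Fix $\mathcal F$ and assume (4). We pass from keys to independent links through a sequence of intermediate models.

Give each node $K$ *slots*. A *state* $\sigma$ declares each slot to be *keyed*, *free* or *dead*, and specifies a pool size $Q\le P$. It determines a random graph $\Gamma(\sigma)$ on the slots that are not dead. The edges of this graph, called *links*, join slots of different nodes as follows.

- Each keyed slot independently draws a uniform key from $[Q]$. Two keyed slots are linked if their keys agree, and the link is *labelled* by that key.
- Each pair involving a free slot is linked independently with probability $1/P$. These links are unlabelled.

A *certificate* is a matching $M$ of links with two properties:

1. Replacing slots by their nodes maps $M$ bijectively onto the edge set of some $F\in\mathcal F$.
2. Labelled links of $M$ that meet the same node have different labels.

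A certificate covers at most $\Delta$ slots of each node. Let $\Phi(\sigma)$ be the probability that $\Gamma(\sigma)$ contains a certificate.

We use the parameters

$$\eta=\frac{\varepsilon}{25},\qquad L=2+\log\frac3\eta,\qquad h=\frac{\eta^2K}{9L^2},\qquad\Lambda=K\max\Big(1,\frac nP\Big).$$

Since $L^2=O(\varepsilon^{-1/2})$, we have $h\ge c\varepsilon^{5/2}K$ for an absolute constant $c>0$. By (4), $h$ is therefore at least $cC(\Delta+\log^+(n/P))$, and also at least $cC^{5/6}K^{1/6}$. Moreover $\eta K\ge225L^2h$. Taking $C$ large enough, we obtain

$$h\ge100\log\Lambda,\qquad \Lambda\ge K\ge\eta K\ge\max(100,\ h,\ 12L\Delta). \tag{6}$$

We say that the rings are *large* if $h\ge5\log n$, and *small* otherwise. For small rings, (6) gives

$$100\le K\le\Lambda\le n^{1/20},\qquad P\ge nK/\Lambda\ge n^{19/20}. \tag{7}$$

In particular, $n\ge100^{20}$ and $K\le P/2$ in that case.

In the *initial* state $\sigma_0$, all slots are keyed and $Q=P$. A state is *terminal* if it has no keyed slot and every node has at least $(1-8\eta)K-13$ free slots. Section VI reduces Theorem IV.1 to the following statement.

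**Proposition V.1.** *Under (4),*

$$\Phi(\sigma_0)\ge\min_{\sigma\text{ terminal}}\Phi(\sigma)-6n^{-2}.$$

To prove it, we remove the keys from the slots one at a time, using two rules. Under the first rule, the slot becomes free except that it dies with probability $\eta$. Under the second, it always becomes free, but a few other slots die. The first rule suffices for large rings. For small rings some nodes would lose too many slots, and the second rule is used to rescue them.

## VI. A reduction step

Theorem IV.1 follows from Proposition V.1 and the next two lemmas.

**Lemma VI.1.** $\Pi^\star_{\mathbb K}(\mathcal F;\theta)\ge\Phi(\sigma_0)$.

**Proof.** At each node, complete the set of keys drawn by its slots to a $K$-set, uniformly at random. By symmetry this gives independent uniform rings. A certificate then yields a properly keyed member of $\mathcal F$. ∎

**Lemma VI.2.** *If $\sigma$ is terminal, then $\Phi(\sigma)\ge\Pi_{\mathbb G}(\mathcal F;(1-\varepsilon)p(\theta))$.*

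**Proof.** Put $p^*=1-\exp(-(1-10\eta)^2K^2/P)$. Consider models in which some pairs of nodes are *plain*. A plain pair is present independently with probability $p^*$, and using it requires no slot. Success means that, for some $F\in\mathcal F$, the plain edges of $F$ are present and its other edges are realized by a matching of links.

Making one more pair $uv$ plain cannot increase the probability of success. To see this, condition on all the randomness attached to other pairs of nodes. The pair $uv$ matters only if there is no success without it, while $F-uv$ can be realized for some $F\in\mathcal F$ containing $uv$. Fix such a realization. By (6), it leaves at least

$$(1-8\eta)K-13-\Delta\ge(1-10\eta)K$$

free slots unused at each of $u$ and $v$. Any link between these two sets of slots gives success, and such a link exists with probability at least $p^*$. Making all pairs plain in turn gives $\Phi(\sigma)\ge\Pi_{\mathbb G}(\mathcal F;p^*)$.

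It remains to compare $p^*$ with $p(\theta)$. If $K\le\eta P$, then (3) gives

$$1-p(\theta)\ge e^{-K^2/(P-2K)}\ge e^{-K^2/((1-2\eta)P)}.$$

By concavity of $1-e^{-x}$, it follows that

$$p^*\ge(1-10\eta)^2(1-2\eta)\,p(\theta)\ge(1-\varepsilon)p(\theta).$$

If $K>\eta P$, then $(1-10\eta)^2K^2/P\ge\eta K/3\ge L$, so $p^*\ge1-\eta\geq 1-\varepsilon$. ∎

## VII. The number of distinct keys in a set of nodes

Consider at most $n$ nodes. Node $u$ draws $m_u$ independent uniform keys from $[Q]$, where

$$K/2\le m_u\le K,\qquad\max(K,P/2)\le Q\le P.$$

Let $R_u$ be the set of keys it draws. For a set $B$ of these nodes, put $m(B)=\sum_{u\in B}m_u$. Finally, let

$$g(m)=1-(1-1/Q)^m,\qquad\zeta=\frac3{n^3K}.$$

**Lemma VII.1.** *With probability at least $1-\zeta$, the following holds for every $B$ and every choice of subsets $R'_u\subseteq R_u$ with $|R_u\setminus R'_u|\le2\Delta$:*

$$\Big|\bigcup_{u\in B}R'_u\Big|\ge(1-\eta)\,Q\,g(m(B)). \tag{8}$$

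**Proof.** Call $B$ *short* if $m(B)\le(L-1)Q$. For a nonempty short set, write $r=|B|$, $m=m(B)$ and $U=|\bigcup_{u\in B}R_u|$. Then $Kr/2\le m\le Kr$, and

$$m\ge\mu:=\mathbb E[U]=Qg(m)\ge\frac{m}{1+m/Q}\ge\frac mL .$$

Call such a set *bad* if $U<(1-\eta/3)\mu$.

Suppose that no set is bad. For a short set, passing from $R_u$ to $R'_u$ removes at most

$$2\Delta r\le4\Delta m/K\le\eta\mu/3$$

keys in total, by (6). So (8) holds, even with $1-2\eta/3$ in place of $1-\eta$. A set that is not short contains a short set $B'$ with $m(B')\ge(L-1)Q-K\ge Q\log(3/\eta)$. Since $g(m(B'))\ge1-\eta/3$, inequality (8) holds for that set as well.

It remains to bound the probability that a bad set exists. Changing one draw changes $U$ by at most one. The bounded differences inequality [12] therefore gives

$$\mathbb P[B\text{ is bad}]\le\exp\Big(-\frac{2(\eta\mu/3)^2}{m}\Big)\le e^{-hr}. \tag{9}$$

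*Large rings.* Here $e^{-h}=e^{-h/100}e^{-99h/100}\le K^{-1}n^{-4}$. The union bound gives $\sum_{r\ge1}(ne^{-h})^r\le2ne^{-h}\le\zeta$.

*Small rings.* By (6), (7) and (9), the sets with $r\ge n/\Lambda^4$ contribute at most

$$\sum_{r\ge n/\Lambda^4}(e\Lambda^4e^{-h})^r\le\sum_{r\ge n/\Lambda^4}e^{-r}\le2\exp(-n^{4/5}).$$

Now let $r<n/\Lambda^4$. If $B$ is bad, at least $\eta m/3$ of its $m$ draws repeat an earlier key. Each draw does so with conditional probability at most $m/Q\le2\Lambda r/n$. By (2),

$$\mathbb P[B\text{ is bad}]\le\Big(\frac{6e\Lambda r}{\eta n}\Big)^{\eta m/3}\le\Big(\frac rn\Big)^{6r}.$$

For the last step, the base is at most $\Lambda^2r/n\le(r/n)^{1/2}$, and the exponent is at least $\eta Kr/6\ge12r$.

The sets of size $r$ thus contribute at most $(e(r/n)^5)^r$. This expression decreases in $r$ on the range considered, so it is at most $en^{-5}$. The total over all sets is at most $3n^{-4}\le\zeta$. ∎

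## VIII. Two rules for freeing a slot

Let $a$ be a keyed slot of node $v$ in a state $\sigma$. Each of the following rules produces a random new state $\sigma'$.

**Rule A.** Make $a$ dead with probability $\eta$, and free otherwise.

**Rule B.** Make $a$ free. Make every other keyed slot dead with probability $1/Q$, independently. Reduce the pool size to $Q-1$.

The rules act on states only, and their randomness is independent of all keys and links. Thus $\Phi(\sigma')$ is always computed with fresh keys.

**Lemma VIII.1.** *Suppose that $\max(K,P/2)\le Q\le P$, and that every node other than $v$ has either no keyed slot or at least $K/2$ keyed slots. Then Rule A satisfies*

$$\Phi(\sigma)\ge\mathbb E[\Phi(\sigma')]-\zeta .$$

**Proof.** Let $\sigma^f$ and $\sigma^d$ be the states in which $a$ is free and dead, respectively. Condition on the keys of all keyed slots other than $a$, and on all unlabelled links of $\Gamma(\sigma)$. This determines the graph $\Gamma^-$ obtained from $\Gamma(\sigma)$ by omitting the links between $a$ and keyed slots.

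We can construct $\Gamma(\sigma^d)$ by deleting $a$ from $\Gamma^-$. We can construct $\Gamma(\sigma^f)$ by adding independent unlabelled links from $a$ to the keyed slots of other nodes.

Assume that the conclusion of Lemma VII.1 holds for the nodes other than $v$ that have keyed slots. This event is determined by the conditioning and has probability at least $1-\zeta$. We compare the conditional probabilities of containing a certificate.

If $\Gamma^-$ contains a certificate, the probability for $\sigma$ is one and there is nothing to prove. Suppose it does not, so that the probability for $\sigma^d$ is zero.

Let $B$ be the set of nodes $u\ne v$ having a keyed slot $b$ such that adding an unlabelled link $ab$ to $\Gamma^-$ creates a certificate. A certificate uses at most one link at $a$. Hence the probability for $\sigma^f$ is at most

$$1-(1-1/P)^{m(B)}\le g(m(B)).$$

For each $u\in B$, fix such a certificate and remove its link at $a$, leaving a matching $M_u$. Obtain $R'_u$ from $R_u$ by removing the keys of all keyed slots of $u$ or $v$ that $M_u$ covers. At most $2\Delta$ keys are removed.

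Suppose that $a$ draws a key in $R'_u$. Then $a$ is linked to a keyed slot $b'$ of $u$ with that key. The slot $b'$ is not covered by $M_u$, and the key labels no link of $M_u$ at $u$ or $v$. Therefore $M_u+ab'$ is a certificate in $\Gamma(\sigma)$.

By (8), the probability for $\sigma$ is at least

$$\frac1Q\Big|\bigcup_{u\in B}R'_u\Big|\ge(1-\eta)\,g(m(B)).$$

Averaging gives $\Phi(\sigma)\ge(1-\eta)\Phi(\sigma^f)+\eta\Phi(\sigma^d)-\zeta$. ∎

**Lemma VIII.2.** *If $2\le Q\le P$, then Rule B satisfies*

$$\Phi(\sigma)\ge\mathbb E[\Phi(\sigma')].$$

**Proof.** By symmetry among the keys, we may assume that $a$ has key $Q$. Let $S$ be the set of the other keyed slots. For each $b\in S$, draw independently a uniform key $k_b\in[Q-1]$ and two Bernoulli variables $X_b,Y_b$ of mean $1/Q$. We realize $\Gamma(\sigma)$ by giving $b$ the key $Q$ if $X_b=1$, and the key $k_b$ otherwise.

For $x,y\in\{0,1\}^S$, let $\Gamma(x,y)$ consist of the following links, always between slots of different nodes:

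- all unlabelled links of $\Gamma(\sigma)$;
- an unlabelled link $ab$ for each $b\in S$ with $x_b=1$;
- a link $bb'$ labelled $k_b$ whenever $b,b'\in S$, $k_b=k_{b'}$ and $y_b=y_{b'}=0$.

Let $\phi(x,y)$ be the indicator that $\Gamma(x,y)$ contains a certificate.

A certificate in $\Gamma(X,X)$ is also one in $\Gamma(\sigma)$. Indeed, all its links are present there, and only its link at $a$ can acquire the label $Q$. Hence $\Phi(\sigma)\ge\mathbb E[\phi(X,X)]$.

Next, condition on $Y$ and delete from $\Gamma(X,Y)$ the slots with $Y_b=1$. The remaining slots of $S$ have independent uniform keys in $[Q-1]$. Those outside $v$ are linked to $a$ independently with probability $1/Q\ge1/P$. The resulting graph can therefore be coupled to contain $\Gamma(\sigma')$, where $\sigma'$ kills exactly the deleted slots. Hence $\mathbb E[\phi(X,Y)]\ge\mathbb E[\Phi(\sigma')]$.

It remains to show that $\mathbb E[\phi(X,X)]\ge\mathbb E[\phi(X,Y)]$. Replace the pair $(X_b,X_b)$ by $(X_b,Y_b)$ for one $b$ at a time, conditioning on all other variables. A certificate uses at most one link at $b$. It therefore imposes no condition on $(x_b,y_b)$, or requires only $x_b=1$, or requires only $y_b=0$. As a function of this pair, $\phi$ is consequently one of

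$$0,\qquad1,\qquad x_b,\qquad1-y_b,\qquad\max(x_b,1-y_b).$$

The replacement does not change the mean of the first four functions. The last function equals one whenever $x_b=y_b$, so the replacement cannot increase its mean. ∎

## IX. A proof of Proposition V.1

Starting from $\sigma_0$, we process the nodes one at a time. Put $d=\lceil8\eta K\rceil$.

To *process* a node, apply Rule A to its keyed slots in turn until $d$ of them have died. If that happens, we say that the node *overflows*, and we apply Rule B to its remaining keyed slots in turn. A processed node has no keyed slots. By (2) and (6), whatever happened before a node is processed, its probability of overflowing is at most

$$(e\eta K/d)^d\le e^{-d}\le e^{-h}.$$

We now specify the order of processing, and the circumstances in which the procedure *halts* prematurely.

*Large rings.* Process the nodes in any order, and halt at the first overflow. Rule B is then never used.

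*Small rings.* Call a slot killed by Rule B a *casualty*. Call an unprocessed node *damaged* if it has a casualty. Put

$$T=\lceil\sqrt n\rceil,\qquad t=T/\Lambda^3 .$$

The procedure runs in rounds. At the start of a round we select $T$ unprocessed nodes, or all of them if fewer remain, including every damaged node. We then process the selected nodes. We halt immediately if, within the current round,

- (a) more than $t$ nodes have overflowed;
- (b) more than $T$ casualties have occurred; or
- (c) some node has suffered more than six casualties.

Condition (b) ensures that the next round can include all damaged nodes. There are at most $\lceil n/T\rceil\le\min(T,2n/T)$ rounds. By (a), Rule B is applied at most $Kt$ times per round, and hence at most

$$2nK/\Lambda^3\le2P/\Lambda^2\le P/2$$

times in all. Thus $Q\ge P/2\ge K$ throughout.

A node that suffers its first casualty in some round has been processed by the end of the next round. By (c), it suffers at most twelve casualties as long as the procedure has not halted. In particular, every unprocessed node has at least $K-12\ge K/2$ keyed slots.

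*Conclusion in both cases.* The hypotheses of Lemma VIII.1 or Lemma VIII.2 hold at every step taken. If the procedure does not halt prematurely, each node ends with at least $K-d-12\geq(1-8\eta)K-13$ free slots, so the last state is terminal. We show in Section X that

$$\mathbb P[\text{the procedure halts prematurely}]\le3n^{-2}. \tag{10}$$

There are at most $nK$ steps. Applying the two lemmas conditionally at each step, and writing $\sigma_{\rm end}$ for the last state, we obtain

$$\Phi(\sigma_0)\ge\mathbb E[\Phi(\sigma_{\rm end})]-nK\zeta\ge\min_{\sigma\text{ terminal}}\Phi(\sigma)-3n^{-2}-3n^{-2}.$$

This proves the proposition, given (10). ∎

## X. Establishing (10)

For large rings, the probability of an overflow is at most $ne^{-h}\le n^{-4}$.

For small rings, fix a round and condition on the preceding ones. We apply (2) to each of the three halting conditions.

(a) At most $T$ nodes are processed. The probability of more than $t$ overflows is at most

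$$(eTe^{-h}/t)^t\le(e\Lambda^{-97})^t\le e^{-t}.$$

By (7), $t\ge n^{7/20}$.

(b) There are at most $Kt$ applications of Rule B. Each makes at most $nK$ trials, and each trial produces a casualty with probability at most $2/P$. Since $2tK^2n/P\le2t\Lambda^2=2T/\Lambda$, the probability of more than $T$ casualties is at most $(2e/\Lambda)^T\le e^{-T}$.

(c) At most $K^2t$ of these trials concern a given node, and $2K^2t/P\le2T/(\Lambda n)\le n^{-1/2}$. The node therefore suffers seven or more casualties with probability at most $n^{-7/2}$.

Summing over nodes and over the at most $T\le2\sqrt n$ rounds gives the bound

$$T\big(e^{-t}+e^{-T}+n^{-5/2}\big)\le3n^{-2}.$$

This establishes (10) and completes the proof of Theorem IV.1. ∎

## XI. A proof of Theorem IV.2

Put $\rho=\min\{1,(1+\varepsilon)K/P\}$ and $p^+=1-(1-\rho)^K$. The function $1-(1-\min(x,1))^K$ is concave on $[0,\infty)$ and vanishes at zero. Together with (3), this gives $p^+\le(1+\varepsilon)p(\theta)$.

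For $0\le i\le n$, consider the model in which nodes $1,\dots,i$ have rings, and each pair not contained in $[i]$ is present independently with probability $p^+$. Let $\pi_i$ be the probability that some $F\in\mathcal F$ has its edges inside $[i]$ properly keyed and all its other edges present. Then $\pi_n=\Pi^\star_{\mathbb K}(\mathcal F;\theta)$ and $\pi_0=\Pi_{\mathbb G}(\mathcal F;p^+)$. It suffices to show that

$$\pi_i\le\pi_{i-1}+e^{-\varepsilon^2K/4}.$$

First replace the ring of node $i$ by a set that contains each key independently with probability $\rho$. This set can be coupled to contain the original ring unless it has fewer than $K$ elements. By Chernoff's lower-tail bound, that has probability at most $e^{-\varepsilon^2K/4}$.

Next take the keys $k$ in turn. Replace the indicator that $i$ holds $k$ by independent copies, one for each $j<i$ that holds $k$. The copy for $j$ decides whether $k$ may be used on the edge $ij$. We keep the requirement that edges with a common endpoint receive different keys.

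This replacement cannot decrease the probability of success. Condition on all other variables, and suppose that success is impossible without using $k$ at $i$. Let $B$ be the set of $j$ for which allowing $k$ on $ij$ gives success. Since $k$ is used at most once at $i$, the conditional probability changes from $\rho\,\mathbf 1[B\ne\emptyset]$ to $1-(1-\rho)^{|B|}$, which is no smaller.

After all keys have been treated, each pair $ij$ with $j<i$ has a usable key with probability $p^+$. These events are independent of one another and of the rings of nodes $1,\dots,i-1$. Dropping the requirement of different keys for these pairs can only help, and gives the model that defines $\pi_{i-1}$. ∎

## XII. A proof of Proposition IV.5

*Case 1.* Here $np(\theta)\to K/(K-1/2)>1$. Choose $c<1$ so that the limit of $cnp(\theta)$ still exceeds one. By [1], there is $\delta>0$ such that $\mathbb G(n;cp(\theta))$ contains a path with at least $\delta n$ edges whp. Let $\mathcal F_n$ consist of all such paths.

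In the random key graph, consecutive edges of an induced path must use different keys. The expected number of induced paths with $\ell$ edges that start at a given node is therefore at most

$$n^\ell P^\ell\Big(\frac KP\Big)^2\Big(\frac{K(K-1)}{P(P-1)}\Big)^{\ell-1}=\frac{nK^2}P\Big(\frac{nK(K-1)}{P-1}\Big)^{\ell-1}.$$

The last ratio tends to $(K-1)/(K-1/2)<1$. Shortest paths are induced, so the component of a given node has bounded expected size. Hence whp no component has $\delta n$ nodes.

*Case 2.* Let $\mathcal F_n$ consist of the graphs that have maximum degree at most $10K$, have more than $2nK$ edges, and in which every set of $r\le2K$ nodes spans at most $2r$ edges.

The graph $\mathbb G(n;5K/n)$ belongs to $\mathcal F_n$ whp. The first two requirements follow from Chernoff's bounds. By (2), the third fails with probability at most

$$\sum_{r=1}^{2K}n^r\Big(\frac{5erK}{4n}\Big)^{2r}\le\sum_{r\ge1}\Big(\frac{47K^4}{n}\Big)^r\to0 .$$

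Since $p(\theta)\sim K^2/n$, we have $\Pi_{\mathbb G}(\mathcal F_n;cp(\theta))\to1$ for every fixed $c\in(0,1)$.

In the random key graph, whp every key has at most $2K$ holders. A subgraph satisfying the third requirement then has at most $2r$ edges among the $r$ holders of any key. Summing over keys shows that it has at most $2nK$ edges, so it is not in $\mathcal F_n$.

*Case 3.* Here $p(\theta)\to1-1/e$. Put

$$w=\frac{\log n}{K\log K}\to\infty,\qquad\alpha=\lceil w^{1/2}\rceil,\qquad\beta=\lceil w^{-1/4}\log n\rceil .$$

Choose disjoint sets of nodes $A_j,B_j$ of sizes $\alpha,\beta$, for $1\le j\le\lfloor n/(\alpha+\beta)\rfloor$. Let $\mathcal F_n$ consist of the matchings formed by one edge between $A_j$ and $B_j$ for each $j$. Since $\alpha\beta/\log n\to\infty$, the union bound gives $\Pi_{\mathbb G}(\mathcal F_n;cp(\theta))\to1$ for every fixed $c\in(0,1)$.

In the random key graph, there is no edge between $A_j$ and $B_j$ if all nodes of $A_j$ receive one prescribed ring and all nodes of $B_j$ avoid it. This has probability at least

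$$P^{-K\alpha}(1-p(\theta))^\beta=n^{-o(1)}.$$

These events are independent for the $n^{1-o(1)}$ values of $j$. Whp one of them occurs, and then no member of $\mathcal F_n$ is present. ∎
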